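\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\LL}{{\mathcal{L}^2}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{{\mathcal{H}_*}}
\newcommand{\VV}{{\mathcal{V}_*}}
\newcommand{\UU}{{\mathcal{U}_*}}
\newcommand{\GO}{{\Gamma_O}}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\Rey}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Strong solutions of the Navier--Stokes equations in distorted pipes with a dynamic outflow condition: large data and scale-invariant smallness}
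\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Navier--Stokes equations in a finite pipe with a prescribed inflow and a dynamic directional do-nothing condition at the outlet. Falocchi, Silvestre and Sperone obtained strong solutions in three dimensions, for data that are small in strong norms and with a threshold that degenerates as the time interval grows. We prove that arbitrary data generate a strong solution, globally in two dimensions and locally in three. It is unique among Leray--Hopf solutions and persists under Serrin's condition. In three dimensions we obtain global existence from smallness in scale-invariant norms only, uniformly in time. The initial velocity is measured in $L^{3,\infty}$ inside the pipe and in $L^2$ on the outlet. The inflow is measured in $L^\infty_tL^2_x$, so it may pulsate at any frequency. The pipe need only be Lipschitz. The recently announced blow-up with a smooth force implies that the smallness cannot be removed, and that the exponents for the interior initial velocity and for the force cannot be lowered.
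\end{abstract}

\section{Introduction and statement of the problem}
A computation of the flow in an artery or a duct is carried out on a truncated domain, and some condition has to be imposed on the artificial outlet. The do-nothing condition \cite{HRT} is the most common choice, but it gives no control of the kinetic energy brought in by backflow. Its directional variants \cite{BM,BF} restore the energy inequality. Falocchi, Silvestre and Sperone \cite{FSS} recently combined the directional condition with a time derivative on the outlet. This paper concerns the strong solutions of their model, in the following class of domains.

\begin{definition}
A bounded Lipschitz domain $\Omega\subset\R^d$, $d\in\{2,3\}$, with connected boundary is a \textbf{Lipschitz pipe} if, in suitable Cartesian coordinates $x=(x',z)$:
\begin{itemize}
\item[(1)] $\Omega$ contains a cylinder $\Theta\times(-\ell,0)$, where $\Theta\subset\R^{d-1}$ is a bounded Lipschitz domain;
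\item[(2)] $\dO$ is the disjoint union of the outlet $\GO=\Theta\times\{0\}$, a relatively open inlet $\Gamma_I$, and a wall $\Gamma_W\supset\partial\Theta\times[-\ell,0]$.
\end{itemize}
\end{definition}
This class contains the admissible domains of \cite{FSS}, as well as ducts of polygonal section and pipes with steps.

Let $n$ be the outer normal, $T\in(0,\infty)$ and $Q_T=\Omega\times(0,T)$. Let $\omega\in H^1_0(\Theta)$ be the Poiseuille profile, for which $\Delta\omega$ is constant and $\int_\Theta\omega=1$. Given a viscosity $\nu>0$ and an inflow $g$ with flux $\Phi(t)=-\int_{\Gamma_I}g\cdot n$, the problem of \cite{FSS} is
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\partial_tv-\nu\Delta v+(v\cdot\nabla)v+\nabla p=f,\quad \dv v=0&&\text{in }Q_T,\\
&v=g\ \text{ on }\Gamma_I\times(0,T),\qquad v=0&&\text{on }\Gamma_W\times(0,T),\\
&\partial_tv+\nu\partial_nv-pn+\tfrac12[v\cdot n]^-(v-\Phi\omega n)=\sigma n&&\text{on }\GO\times(0,T),\\
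&v(0)=v_{0,\Omega}\ \text{ in }\Omega,\qquad v(0)=v_{0,\Gamma}&&\text{on }\GO,
\end{aligned}\right.
\end{equation}
where $[a]^\pm=\max\{\pm a,0\}$. For $d=3$, weak solutions are constructed in \cite[Theorem 3.1]{FSS}. A strong solution is obtained in \cite[Theorem 3.2]{FSS} under the condition
\begin{equation}\label{old}
\|\nabla(v_0-W_*(0))\|_{L^2}^2+\frac C\nu\int_0^T\!\Big(\|W_*\|_{H^2}^4+\nu^2\|W_*\|_{H^2}^2+\|\partial_tW_*\|_\LL^2+\|f\|_{L^2}^2\Big)\le\frac{\nu^2}{C^2}e^{-CM/\nu^2}.
\end{equation}
Here $W_*$ is an extension of $g$, $M$ is an energy bound and $\LL=L^2(\Omega)\times L^2(\GO)$. That argument needs smallness even for a short time, and the case $d=2$ is left open there. Moreover, \eqref{old} fails for every nonzero steady inflow if $T$ is large, and for an inflow $\cos(\lambda t)g_0(x)$ of any amplitude if $\lambda$ is large.

Strong solutions are known for related conditions: see \cite{KS} for the do-nothing condition, \cite{BKK} for linear dynamic outflow conditions, and \cite{PZ} for dynamic slip in the plane. Under the no-slip condition, the scale-invariant theory that began with Fujita and Kato \cite{FK} was extended to $L^3$ data in Lipschitz domains by Tolksdorf \cite{Tol}. Rough Dirichlet data are treated by means of very weak solutions in \cite{FGS} for smooth domains and in \cite{BLS} for certain irregular ones. None of these results applies to \eqref{ns}, for which we know of no work after \cite{FSS}.

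Theorem \ref{large} below removes the smallness, globally in time for $d=2$ and locally for $d=3$. Theorem \ref{small}, our main result, replaces \eqref{old} by a condition which for $f=0$ and $\sigma=0$ reads
\[
\|v_{0,\Omega}\|_{L^{3,\infty}(\Omega)}+\|v_{0,\Gamma}\|_{L^2(\GO)}+\sup_t\|g(t)\|_{L^2(\Gamma_I)}\le\eps_0(\Omega)\,\nu .
\]
This is a bound on the Reynolds number alone. It involves neither $T$ nor any derivative of the data.

The difficulty is that \eqref{ns} has two scalings: $\lambda v(\lambda x,\lambda^2t)$ in the interior and $\lambda v(\lambda x,\lambda t)$ on the outlet. We regard $v$ as the solution of a Dirichlet problem whose datum is its own trace. The duality method of Yamazaki \cite{Yam} (see also Meyer \cite{Mey}), together with a Rellich estimate of the kind used in \cite{BS,FKV,Shen}, then bounds $v$ in $L^{3,\infty}(\Omega)$ by its trace in $L^2(\dO)$. The energy inequality would control this trace, but only in terms of $\partial_tg$. To avoid this, we show by commutator estimates that the flow driven by $g$ alone satisfies a subcritical bound near the outlet, and we use that flow as the background for the energy estimate.

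Section \ref{prelim} collects the linear results. The main results are stated in Section \ref{main}, and Section \ref{proofs} contains all the proofs.

\section{Preliminary results}\label{prelim}
\subsection{Functional setting}
Scalar and vector spaces are denoted alike. We write $\|\cdot\|_q$ and $\|\cdot\|_{q,m}$ for the norms of $L^q(\Omega)$ and of the Lorentz space $L^{q,m}(\Omega)$, $q'$ for the conjugate exponent, and $(u,w)=\int_\Omega u\cdot w$. We freely use H\"older's inequality in Lorentz spaces, the duality $(L^{q',1})'=L^{q,\infty}$, the embedding $H^1(\Omega)\subset L^{6,2}(\Omega)$ and the trace map $H^1(\Omega)\to L^4(\dO)$. The constants $C,c>0$ depend only on $\Omega$ and on the exponents involved.

Functions on a part $\Gamma$ of $\dO$ are extended by zero. The space $H^s_{00}(\Gamma)$ consists of those whose extension lies in $H^s(\dO)$, and $H^{-1/2}(\GO)$ is the dual of $H^{1/2}_{00}(\GO)$. We fix a smooth cutoff $\eta=\eta(z)\in[0,1]$ on the cylinder, with $\eta=1$ for $z\ge-\ell/4$ and $\eta=0$ for $z\le-\ell/2$, and extend it by zero to $\Omega$.

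As in \cite{FSS}, a field in $H^1(\Omega)$ is identified with the element $(u,u|_\GO)$ of $\LL$, and
\[
\UU=\{u\in H^1(\Omega):u=0\text{ on }\Gamma_I\cup\Gamma_W\},\qquad \VV=\{u\in\UU:\dv u=0\}.
\]
Let $\HH$ be the closure of $\VV$ in $\LL$, with orthogonal projection $\mathbb P$. Let $V_0=\VV\cap H^1_0(\Omega)$, and let $L^2_\sigma$ be its closure in $L^2(\Omega)$, with Helmholtz projection $P$.

The Bogovski\u\i{} operator $\mathcal B$ of a Lipschitz domain is a right inverse of the divergence on functions of zero mean. It is bounded from $L^2$ to $H^1_0$ and from $H^1_0$ to $H^2_0$ \cite[Section III.3]{Gal}. Since $\eta\omega e_z\in\UU$ has nonzero flux, $\dv:\UU\to L^2(\Omega)$ is onto. Hence a bounded functional on $\UU$ that vanishes on $\VV$ equals $(\pi,\dv\cdot)$ for a unique $\pi\in L^2(\Omega)$ of comparable norm. In particular,
\begin{equation}\label{helm}
F-\mathbb PF=(\nabla\phi,-\phi n)\quad\text{with}\quad\|\phi\|_{H^1}\le C\|F\|_\LL\qquad\forall F\in\LL .
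\end{equation}

Let $\A$ on $\HH$ and $A_D$ on $L^2_\sigma$ be the positive self-adjoint operators defined by the form $(\nabla u,\nabla w)$ on $\VV$ and on $V_0$, respectively. For $\alpha\ge0$ put $X_\alpha=D(\A^\alpha)$ and $X_{-\alpha}=X_\alpha'$. Then $X_{1/2}=\VV$, and interpolation gives $\|u\|_{H^{2\alpha}(\Omega)}\le C\|u\|_{X_\alpha}$ for $0\le\alpha\le\frac12$.

Set $\mathcal SF(t)=\int_0^te^{-(t-s)\A}F(s)\,ds$, where elements of $\LL$ act through $\mathbb P$. For $w=e^{-t\A}w_0+\mathcal SF$ we have, uniformly in the time interval,
\begin{gather}
\|w\|_{C(\VV)}+\|w\|_{L^4(X_{3/4})}+\|w\|_{L^2(X_1)}+\|\partial_tw\|_{L^2(\HH)}\le C\big(\|w_0\|_\VV+\|F\|_{L^2(\LL)}\big),\label{mr1}\\
\|\mathcal SF\|_{L^m(X_{\alpha+1})}\le C\|F\|_{L^m(X_\alpha)}\qquad(1<m<\infty,\ \alpha\in\R),\label{mr2}\\
\|\mathcal SF\|_{L^8(\VV)}\le C\|F\|_{L^m(X_{1/r-1/2})}\qquad\big(2\le r<\infty,\ \tfrac1m=\tfrac1r+\tfrac18\big).\label{mr3}
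\end{gather}
These follow, in order, from the spectral theorem, de Simon's theorem \cite{dS}, and the Hardy--Littlewood--Sobolev inequality for the kernel $t^{-1+1/r}$.

\subsection{The stationary Stokes problems}
For $h\in H^{1/2}(\dO)$ with zero flux, let $u=Eh\in H^1(\Omega)$ solve $-\Delta u+\nabla\pi=0$, $\dv u=0$, $u|_\dO=h$, with $\int_\Omega\pi=0$. A star denotes the nontangential maximal function. We use the following results of \cite{FKV} and \cite[Theorem 2.2]{BS}, valid in every bounded Lipschitz domain of $\R^3$ with connected boundary; see also \cite{MW}.

The operator $E$ extends to zero-flux data in $L^2(\dO)$. It gives the unique solution with $u^*\in L^2(\dO)$ and nontangential limit $h$, and
\begin{equation}\label{E0}
\|Eh\|_3\le C\|Eh\|_{H^{1/2}}\le C\|h\|_{L^2(\dO)} .
\end{equation}
If $h\in H^1(\dO)$, then $\nabla u$ and $\pi$ have nontangential limits almost everywhere, and
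\begin{equation}\label{E1}
\|(\nabla u)^*\|_{L^2(\dO)}+\|\pi^*\|_{L^2(\dO)}+\|u\|_{H^{3/2}}+\|\pi\|_{H^{1/2}}\le C\|h\|_{H^1(\dO)} .
\end{equation}

For $d=3$ and $\beta\in L^2(\GO)$ with zero flux, put $\mathcal E\beta=(E\beta,\beta)$. The map $\mathcal E$ is bounded from $H^{1/2}_{00}(\GO)$ to $\VV$ and, by \eqref{E0}, from $L^2(\GO)$ to $\HH$. By density of $\VV$, every $u\in\HH$ with boundary component $\beta$ can be written as
\begin{equation}\label{split}
u=\mathcal E\beta+(a,0),\qquad a\in L^2_\sigma .
\end{equation}

For the three-dimensional domains of \cite{FSS}, the velocity bound in part (ii) of the next statement is \cite[Proposition 2.1]{FSS}. Its planar version is the ingredient reported as missing there.

\begin{proposition}\label{ell}
Let $\Omega\subset\R^d$ be a Lipschitz pipe.
\begin{itemize}
\item[(i)] If $h\in H^1(\dO)$ has zero flux and $u=Eh$, there is $\tau\in L^2(\dO)$ such that $(\nabla u,\nabla\vp)-(\pi,\dv\vp)=\int_\dO\tau\cdot\vp$ for all $\vp\in H^1(\Omega)$. Moreover,
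$\|u\|_{H^{3/2}}+\|\pi\|_{H^{1/2}}+\|\tau\|_{L^2(\dO)}\le C\|h\|_{H^1(\dO)}$.
\item[(ii)] If $F\in\LL$ and $(u,\pi)\in\VV\times L^2(\Omega)$ satisfies $(\nabla u,\nabla\vp)-(\pi,\dv\vp)=(F,\vp)_\LL$ for all $\vp\in\UU$, then $\|u\|_{H^{3/2}}+\|\pi\|_{H^{1/2}}\le C\|F\|_\LL$.
\end{itemize}
Consequently $X_1\subset H^{3/2}(\Omega)\subset W^{1,3}(\Omega)$ and $X_{3/4}\subset H^{5/4}(\Omega)$.
\end{proposition}

\subsection{The evolutionary Dirichlet problem in three dimensions}
Let $d=3$ and $S(s)=e^{-sA_D}P$. By \cite{FMM}, \cite{Shen} and \cite[Corollary 1.2]{Tol}, there is $q_1\in(3,6)$ with the following properties for $q_1'\le m\le q\le q_1$. The projection $P$ is bounded on $L^q(\Omega)$, the semigroup is strongly continuous and analytic on $PL^q(\Omega)$, and
\begin{equation}\label{LpLq}
\|S(s)\psi\|_q+s^{1/2}\|\nabla S(s)\psi\|_q+s\|A_DS(s)\psi\|_q\le Cs^{-\frac32(\frac1m-\frac1q)}e^{-cs}\|\psi\|_m .
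\end{equation}
The exponential factor comes from factoring through $L^2_\sigma$ when $s\ge1$. If $m<q<q_1$, interpolation allows us to replace $L^q$ by $L^{q,1}$. We set
\[
N(\vp)=\|\nabla\vp\|_2^{1/2}\|A_D\vp\|_2^{1/2}\quad(\vp\in D(A_D)),\qquad
\mathcal N(\vp)=\|\nabla\vp\|_2^{1/2}\|\A\vp\|_\LL^{1/2}\quad(\vp\in X_1).
\]

\begin{lemma}\label{rel}
Let $\vp\in D(A_D)$ and $A_D\vp=-\Delta\vp+\nabla\pi$ with $\int_\Omega\pi=0$. For $u\in H^1(\Omega)$ and zero-flux $h\in L^2(\dO)$,
\begin{gather}
|(Eh,A_D\vp)|\le C\|h\|_{L^2(\dO)}N(\vp),\label{r1}\\
|(u,A_D\vp)|\le C\|u\|_{H^1}N(\vp),\qquad \|\pi\|_2+\|\nabla\vp\|_{3,1}\le CN(\vp).\label{r2}
\end{gather}
Moreover,
\begin{equation}\label{r3}
\|(1-\eta^2)\nabla\vp\|_{3,1}\le C\mathcal N(\vp)\qquad\forall\vp\in X_1 .
\end{equation}
\end{lemma}

Fix $q_0\in(3,q_1)$ and write $[\eta,L]\psi=\eta L\psi-L(\eta\psi)$. The first estimate in \eqref{yam} below is Yamazaki's \cite{Yam}, transferred to our setting.

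\begin{lemma}\label{semi}
For $q_0'\le m\le\frac32$ and $\frac1{m^*}=\frac1m-\frac13$,
\begin{equation}\label{yam}
\int_0^\infty\|\nabla S(s)\psi\|_{m^*,1}\,ds\le C\|\psi\|_{m,1},\qquad\int_0^\infty N(S(s)\psi)\,ds\le C\|\psi\|_{3/2,1}.
\end{equation}
The operator $[\eta,P]$ is bounded from $L^2$ to $L^{q_0}$. There is $\delta\in(0,\frac18)$ such that, for $q_0'\le m\le q\le q_0$,
\begin{equation}\label{com}
s^{1/2}\|[\eta,\nabla S(s)]\psi\|_q+s\|[\eta,A_DS(s)]\psi\|_q\le Cs^{\delta-\frac32(\frac1m-\frac1q)}e^{-cs}\|\psi\|_m .
\end{equation}
\end{lemma}

We now fix $\theta\in(0,\delta]$ so small that the exponents
\[
\frac1\kappa=\frac13-\frac\theta4,\qquad\frac1\mu=\frac13-\frac\theta3,\qquad\frac1\rho=\frac13+\frac1\kappa
\]
satisfy $3<\kappa<\mu\le q_0$. In the next statement, suprema are over $(0,T)$ and $f$ is extended by zero.

\begin{proposition}\label{bulk}
Let $u\in C([0,T];H^1)\cap H^1(0,T;L^2)$ be solenoidal, with trace $h$. Let $G=G_1+G_2$ with $G_1,G_2\in L^\infty(0,T;L^2)$, and let $f\in L^2(Q_T)$. Suppose that
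\[
(\partial_tu,\vp)+(\nabla u,\nabla\vp)=(G,\nabla\vp)+(f,\vp)\qquad\forall\vp\in V_0 .
\]
Then, with $C$ independent of $T$,
\begin{equation}\label{b1}
\sup_t\|u\|_{3,\infty}\le C\|u(0)\|_{3,\infty}+C\sup_t\Big(\|h\|_{L^2(\dO)}+\|G_1\|_{3/2,\infty}+T^{\frac1{10}}\|G_2\|_{5/3}+\|f\|_{L^2(t,t+1;L^{3/2})}\Big).
\end{equation}
If $u(0)=0$ and $f=0$, then also
\begin{equation}\label{b2}
\sup_t\|\eta u\|_{\kappa,\infty}\le C\sup_t\Big(\|h\|_{L^2(\dO)}+\|\eta Eh\|_\mu+\|G\|_{3/2,\infty}+\|\eta G\|_{\rho,\infty}\Big).
\end{equation}
\end{proposition}

\subsection{The reference flow}
From now on we assume that
\begin{equation}\label{data}
f\in L^2(Q_T),\qquad g\in H^1(0,T;H^1_{00}(\Gamma_I)),\qquad\sigma\in L^2(0,T;L^2(\GO)).
\end{equation}
This is less than is required in \cite[Theorem 3.2]{FSS}. Our reference flow is $W=E(g+\Phi\omega n)$. By Proposition \ref{ell}(i), $W\in H^1(0,T;H^{3/2})$. Its pressure $\pi_W$ and traction $\tau_W$ lie in $H^1(0,T;H^{1/2})$ and $H^1(0,T;L^2(\dO))$, respectively.

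\begin{lemma}\label{ref}
Let $d=3$. At each time, with $\gamma=\|g\|_{L^2(\Gamma_I)}$,
\begin{gather}
\|W\|_3+\|\eta W\|_6+\|W\|_{L^4(\GO)}\le C\gamma,\label{W1}\\
|(\nabla W,\nabla\vp)|+|(W,\A\vp)_\LL|\le C\gamma\,\mathcal N(\vp)\qquad\forall\vp\in X_1 .\label{W2}
\end{gather}
\end{lemma}

\section{Main results}\label{main}
An initial datum $v_0=(v_{0,\Omega},v_{0,\Gamma})$ is called \emph{compatible} if $v_0-W(0)\in\HH$, and \emph{regular} if $v_0-W(0)\in\VV$. Put $F=(f,\sigma n)$ and
\[
\langle B(v),\vp\rangle=((v\cdot\nabla)v,\vp)+\frac12\int_\GO[v\cdot n]^-(v-W)\cdot\vp .
\]

\begin{definition}
Let $v_0$ be compatible. A field $v=W+w$ is a \textbf{weak solution} of \eqref{ns} if $w\in L^2(0,T;\VV)$ is weakly continuous on $[0,T]$ with values in $\HH$, $v(0)=v_0$, and
\[
\frac d{dt}(v,\vp)_\LL+\nu(\nabla v,\nabla\vp)+\langle B(v),\vp\rangle=(F,\vp)_\LL\quad\text{in }\mathcal D'(0,T)\qquad\forall\vp\in\VV .
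\]
It is a \textbf{Leray--Hopf solution} if, for every $t\in[0,T]$,
\begin{equation}\label{ei}
\frac12\|w(t)\|_\LL^2+\int_0^t\Big[\nu(\nabla v,\nabla w)+\langle B(v),w\rangle+(\partial_tW-F,w)_\LL\Big]\le\frac12\|w(0)\|_\LL^2 .
\end{equation}
It is \textbf{strong} on a compact interval $J$ if
\begin{equation}\label{strong}
v\in C(J;H^1)\cap L^2(J;H^{3/2}),\qquad\partial_tv,\ \A w\in L^2(J;\LL),
\end{equation}
and there is $p\in L^2(J;H^{1/2}(\Omega))$ such that, almost everywhere in $J$,
\[
(\partial_tv,\vp)_\LL+\nu(\nabla v,\nabla\vp)-(p,\dv\vp)+\langle B(v),\vp\rangle=(F,\vp)_\LL\qquad\forall\vp\in\UU .
\]
\end{definition}

In \eqref{ei} we have $\langle B(v),w\rangle=((v\cdot\nabla)W,w)+\frac12\int_\GO[v\cdot n]^+|w|^2$. The last term is discarded in the energy inequality of \cite{FSS}, but Fatou's lemma allows it to be kept in the Galerkin limit. Passing from $W_*$ to $W$ changes $w$ by an admissible test function in $H^1(0,T;V_0)$, which does not affect \eqref{ei}. Thus the weak solutions constructed in \cite{FSS} are Leray--Hopf solutions.

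Given $\eps_1>0$, we say that $v$ is in the \emph{Serrin class} on $(0,T)$ if $v=v_1+v_2$ in $Q_T$, where
\begin{equation}\label{serrin}
v_1\in L^r(0,T;L^q(\Omega)),\quad\frac2r+\frac dq=1,\quad d<q\le\infty,\qquad\|v_2\|_{L^\infty(0,T;L^{3,\infty})}\le\eps_1\nu,
\end{equation}
and $v_2=0$ if $d=2$. No condition is imposed on the outlet.

\begin{theorem}\label{large}
Let $\Omega\subset\R^d$ be a Lipschitz pipe. There is $\eps_1=\eps_1(\Omega)>0$ such that the following holds for all $\nu,T>0$ and all data satisfying \eqref{data}.
\begin{itemize}
\item[(i)] For every regular $v_0$, problem \eqref{ns} has a strong solution on some interval $[0,T_0]$ with $T_0>0$. If $d=2$, one can take $T_0=T$.
\item[(ii)] A weak solution in the Serrin class on $(0,T)$ is the only Leray--Hopf solution with its data. It is strong on $[t_0,T]$ for every $t_0>0$, and on $[0,T]$ if $v_0$ is regular. This applies to every strong solution and, if $d=2$, to every weak solution.
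\item[(iii)] Let $d=3$. If $v_0$ is compatible and $v_{0,\Omega}\in L^3(\Omega)$, there is a weak solution in the Serrin class on some interval $(0,T_0)$. Moreover, any weak solution in $L^\infty(0,T;L^3(\Omega))$ is the only Leray--Hopf solution with its data.
\end{itemize}
\end{theorem}

For $d=3$, let $\bar\sigma(t)$ be the mean of $\sigma(t)$ on $\GO$ and extend $f$ and $\sigma$ by zero. Define the Reynolds number of the data by
\begin{align*}
\Rey={}&\frac1\nu\Big(\|v_{0,\Omega}\|_{3,\infty}+\|v_{0,\Gamma}\|_{L^2(\GO)}+\sup_t\|g(t)\|_{L^2(\Gamma_I)}\Big)\\
&+\frac1{\nu^{3/2}}\sup_t\Big(\int_t^{t+1/\nu}\big(\|f\|_{3/2}^2+\|\sigma-\bar\sigma\|_{H^{-1/2}(\GO)}^2\big)\Big)^{1/2}.
\end{align*}
The first three norms are critical for both scalings of the problem. The norm of $f$ is critical for the interior scaling, and that of $\sigma$ for the scaling of the outlet.

\begin{theorem}\label{small}
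Let $\Omega\subset\R^3$ be a Lipschitz pipe. There is $\eps_0=\eps_0(\Omega)>0$ with the following property. Let $\nu,T>0$, assume \eqref{data}, let $v_0$ be compatible, and suppose that $\Rey\le\eps_0$. Then \eqref{ns} has exactly one Leray--Hopf solution $v$. It is strong on $[0,T]$ if $v_0$ is regular, and on every $[t_0,T]$ with $t_0>0$ otherwise. It satisfies
\begin{equation}\label{bound}
\sup_{0\le t\le T}\big(\|v(t)\|_{3,\infty}+\|v(t)\|_{L^2(\GO)}\big)\le C\nu\Rey .
\end{equation}
Furthermore, let $u$ be a Leray--Hopf solution with the same $f,g,\sigma$ and a compatible datum $u_0$ of any size. If $u$ also satisfies the energy inequality from almost every initial time, then
\[
\|u(t)-v(t)\|_\LL\le e^{-c\nu t}\|u_0-v_0\|_\LL .
\]
\end{theorem}

Since $\eps_0$ does not depend on $T$, uniqueness extends the theorem to the interval $[0,\infty)$.

\begin{remark}\rm
Condition \eqref{old} does not contain $\sigma$ because the gradient of the reference pressure is omitted from the Galerkin system in \cite{FSS}. That term vanishes on $\VV$ only when $\sigma=\bar\sigma$. In this case, and for $\nu T\ge1$, interpolation shows that \eqref{old} with a large enough constant implies $\Rey\le\eps_0$. For shorter times, \eqref{old} is covered by the contraction in Section \ref{plarge}, run with $W_*$ in place of $W$.
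\end{remark}

One would like to have $T_0=T$ in Theorem \ref{large}(i) also for $d=3$. This is ruled out by the following result, announced by OpenAI \cite{OAI} and proved again by Lei and Ren \cite[Corollary 1.3]{LR}.
\begin{itemize}
\item[(B)] There are $f\in C_c^\infty(\R^3\times(0,\infty))$ and a smooth solution $(u,p)$ of the Navier--Stokes equations on $\R^3\times[0,1)$, with unit viscosity and force $f$, such that $u(0)=0$, the supports of $u(t)$ and $p(t)$ lie in a fixed compact set, and $u$ is unbounded as $t\to1$.
\end{itemize}
Both references are preprints, and we use (B) only in the next proposition. Rescaled copies of this solution were placed in bounded domains in \cite{CCN}.

\begin{proposition}\label{sharp}
Assume {\rm(B)}. Let $d=3$, $g=0$, $\sigma=0$ and $\nu,T,\eps>0$. In each of the following cases there are smooth data, compactly supported in $\Omega$, for which \eqref{ns} has no strong solution on $[0,T]$:
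\begin{itemize}
\item[(a)] $\|v_0\|_q+\|f\|_{L^2(0,T;L^{3/2})}<\eps$, for any given $1\le q<3$;
\item[(b)] $v_0=0$ and $\|f\|_{L^r(0,T;L^q)}<\eps$, for any given $r,q\in[1,\infty]$ with $\frac2r+\frac3q>3$.
\end{itemize}
\end{proposition}

The velocity class \eqref{strong} gives all the velocity regularity in \cite[Theorem 3.2]{FSS}. That theorem also states that $p\in L^2(0,T;W^{1,3/2})$. Its proof uses $\Delta v\in L^{3/2}$, which does not follow from $v\in H^{3/2}$, and the statement needs to be amended.

\begin{proposition}\label{press}
Let $d=3$, $f=0$, $g=0$ and $\sigma=0$. There are arbitrarily small $v_0\in\VV$ whose strong solution has $p\notin L^2(0,T;W^{1,3/2}(\Omega))$.
\end{proposition}

\begin{remark}\rm
Two questions remain open. For large solutions in $L^\infty(0,T;L^3)$ we prove uniqueness but not regularity. For the boundary norms in $\Rey$ we have no counterexample showing that the exponents cannot be lowered.
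\end{remark}

\section{Proofs of the results}\label{proofs}
The substitution $v(x,t)=\nu\tilde v(x,\nu t)$, with $g$ rescaled in the same way and $p,f,\sigma$ by the factor $\nu^2$, preserves the form of \eqref{ns} and the value of $\Rey$. We therefore take $\nu=1$.

\subsection{Proof of Proposition \ref{ell}}
(i) For $d=3$ this follows from \eqref{E1} and Green's formula on interior approximating domains \cite{Ver}, with $\tau=\partial_nu-\pi n$.

For $d=2$, the field $(u(x),0)$ and the pressure $\pi(x)$ solve the homogeneous Stokes system in the Lipschitz domain $\Omega\times(0,1)$. The boundary values are $h$ on the side and $u\in H^1(\Omega)$ on the two lids. They match along the edges, so they lie in $H^1$ of the boundary, with norm at most $C\|h\|_{H^1(\dO)}$. The three-dimensional result gives the bounds on $u$ and $\pi$. Testing with $(\chi(x_3)\vp(x),0)$, where $\chi\in C_c^\infty(0,1)$ has integral one, gives $\tau$ and its bound.

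(ii) Normalize $\|F\|_\LL=1$, so that $\|u\|_{H^1}+\|\pi\|_2\le C$. We use one-sided translations, in the spirit of Savar\'e \cite{Sav}. For $0<s<\ell/4$ put
\[
u_s(x',z)=u(x',z-s),\qquad\vp=\eta(u-u_s)\in\UU,\qquad I_s=\int_{\Theta\times(-s,0)}|\nabla u|^2 .
\]
The $L^2$ norm of $u-u_s$ on the support of $\eta$ is at most $Cs$. Hence $\|\vp\|_2+\|\dv\vp\|_2\le Cs$. Also $\|\vp\|_{L^2(\GO)}^2\le sI_s$. Since $2a\cdot(a-b)\ge|a|^2-|b|^2$ and $\eta$ is Lipschitz,
\[
(\nabla u,\nabla\vp)\ge\frac12\int\eta\big(|\nabla u|^2-|\nabla u_s|^2\big)-Cs\ge\frac12I_s-Cs .
\]
The equation now gives $\frac12I_s\le Cs+(sI_s)^{1/2}$, that is, $I_s\le Cs$. Thus the averages $s^{-1}\int_{-s}^0u(\cdot,z)\,dz$ are bounded in $H^1_0(\Theta)$. They converge in $L^2(\Theta)$ to $u|_\GO$, and therefore $\|u\|_{H^1(\dO)}\le C$.

Solve the Stokes system in a large ball, with the interior component of $F$ extended by zero as the force. This gives $(u_1,\pi_1)$ bounded in $H^2\times H^1$. The trace of $u_1$ lies in $H^1(\dO)$, so (i) applies to $u-u_1$. The additive constant in the pressure is controlled by $\|\pi\|_2\le C$. The embedding of $X_{3/4}$ follows by interpolation between $\VV$ and $X_1$.\qed

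\subsection{Proof of Lemma \ref{rel}}
\emph{Step 1: the traction and the pressure.} By density we may assume that $k=A_D\vp$ is smooth, solenoidal and compactly supported in $\Omega$. Its Newtonian potential $u_1$ is smooth and solenoidal, and $\vp=u_1-E(u_1|_\dO)$. By \eqref{E1}, $(\nabla\vp)^*$ and $\pi^*$ belong to $L^2(\dO)$. This justifies the integrations by parts below.

Take a smooth field $Y$ with $Y\cdot n\ge c$ almost everywhere on $\dO$ \cite{Ver}. With summation over repeated indices,
\[
\partial_j\big[Y_j|\nabla\vp|^2-2\partial_j\vp\cdot(Y\cdot\nabla)\vp+2\pi(Y\cdot\nabla)\vp_j\big]=2k\cdot(Y\cdot\nabla)\vp+O\big(|\nabla\vp|^2+|\pi||\nabla\vp|\big).
\]
On $\dO$ we have $\nabla\vp=\partial_n\vp\otimes n$ and $\partial_n\vp\cdot n=\dv\vp=0$. So the normal component of the bracket is $-(Y\cdot n)|\partial_n\vp|^2$. Since $\|\nabla\vp\|_2+\|\pi\|_2\le C\|k\|_2$, integration gives $\|\partial_n\vp\|_{L^2(\dO)}\le CN(\vp)$.

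Change $\pi$ by a constant so that $\int_\dO\pi=0$; this can only increase $\|\pi\|_2$. With $\tau=\partial_n\vp-\pi n$, Green's formula reads
\begin{equation}\label{green}
(k,u)=(\nabla\vp,\nabla u)-(\pi,\dv u)-\int_\dO\tau\cdot u\qquad\forall u\in H^1(\Omega).
\end{equation}
In particular $(k,Eh)=-\int_\dO\tau\cdot h$, and by \eqref{E0} this extends to all zero-flux $h\in L^2(\dO)$.

The $L^2$ Neumann and Dirichlet problems for the Laplacian are solvable in $\Omega$ with nontangential maximal estimates \cite{JK,Ver}. Hence there is a harmonic $\phi$ with $\partial_n\phi=\pi$ and $\|(\nabla\phi)^*\|_{L^2(\dO)}\le C\|\pi\|_{L^2(\dO)}$. For $h=\nabla\phi|_\dO$ we have $Eh=\nabla\phi$, which is orthogonal to $k$. Therefore
\[
\|\pi\|_{L^2(\dO)}^2=\int_\dO\partial_n\vp\cdot\nabla\phi\le CN(\vp)\|\pi\|_{L^2(\dO)} .
\]
As $\pi$ is harmonic, $\|\pi\|_2\le C\|\pi\|_{L^2(\dO)}$. Thus $\|\pi\|_2+\|\tau\|_{L^2(\dO)}\le CN(\vp)$. With \eqref{green}, this proves \eqref{r1} and \eqref{r2} except for the Lorentz bound.

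\emph{Step 2: the Lorentz bounds.} We have $\vp=\int_0^\infty S(s)k\,ds$. By \eqref{LpLq},
\[
\|\nabla S(s)k\|_{3,1}\le Cs^{-3/4}\|S(s/2)k\|_2\le Cs^{-3/4}\min\{\|k\|_2,\ s^{-1/2}\|\nabla\vp\|_2\}.
\]
Integration in $s$ gives $\|\nabla\vp\|_{3,1}\le CN(\vp)$.

Now let $\vp\in X_1$. Then $-\Delta\vp+\nabla\pi=k$ in $\Omega$, with $\|k\|_2+\|\pi\|_2\le C\|\A\vp\|_\LL$. Put $\zeta=1-\eta^2$. The function $\vp\cdot\nabla\zeta$ lies in $H^1_0(\Omega)$ and has zero mean, so $b=\mathcal B(\vp\cdot\nabla\zeta)$ satisfies $\|b\|_{H^2}\le C\|\nabla\vp\|_2$. The field $\vp_1=\zeta\vp-b\in V_0$ solves
\[
-\Delta\vp_1+\nabla(\zeta\pi)=\zeta k-2(\nabla\zeta\cdot\nabla)\vp-(\Delta\zeta)\vp+\pi\nabla\zeta+\Delta b .
\]
Hence $\vp_1\in D(A_D)$ and $N(\vp_1)\le C\mathcal N(\vp)$. Since $\|\zeta\nabla\vp-\nabla\vp_1\|_6\le C\|\nabla\vp\|_2$, we obtain \eqref{r3}.\qed

\subsection{Proof of Lemma \ref{semi}}
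\emph{Step 1: the integral estimates.} For $a$ near $m$, \eqref{LpLq} gives
\[
\|\nabla S(s)\psi\|_{m^*,1}\le Cs^{-1-\frac32(\frac1a-\frac1m)}\|\psi\|_a .
\]
Suppose that $|\psi|\le1_D$. Use some $a>m$ for $s<|D|^{2/3}$ and some $a<m$ for larger $s$. The integral in $s$ is then at most $C|D|^{1/m}$. Split a general $\psi$ along the sets $D_j=\{2^j\le|\psi|<2^{j+1}\}$ and use $\sum_j2^j|D_j|^{1/m}\le C\|\psi\|_{m,1}$. This proves the first estimate in \eqref{yam}. For the second, apply the same argument with $m=\frac32$ to the seminorm $s^{-1/4}\|\nabla S(s)\psi\|_2+s^{1/4}\|A_DS(s)\psi\|_2$, which dominates $N(S(s)\psi)$.

\emph{Step 2: the projection.} Let $Q=I-P$ and write $Q\psi=\nabla\phi$ with $\int_\Omega\phi=0$. Then $P\eta Q\psi=-P(\phi\nabla\eta)$. By Sobolev's inequality, $P\eta Q$ is bounded from $L^2$ to $L^{q_0}$ and from $L^{q_0'}$ to $L^2$. So its adjoint $Q\eta P$ is bounded from $L^2$ to $L^{q_0}$, and the same holds for $[\eta,P]=Q\eta P-P\eta Q$.

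\emph{Step 3: the commutators in $L^2$.} Let $\vp,\vp'\in D(A_D)$, and let $\pi$ be the pressure of $\vp$. Then $(A_D\vp,\eta\vp')=(\nabla\vp,\nabla(\eta\vp'))-(\pi,\vp'\cdot\nabla\eta)$. Subtract the symmetric identity. The terms $\int\eta\nabla\vp:\nabla\vp'$ cancel, and \eqref{r2} gives
\[
|(A_D\vp,\eta\vp')-(\eta\vp,A_D\vp')|\le C\big(N(\vp)\|\vp'\|_2+\|\vp\|_2N(\vp')\big).
\]
Extend the pairing bilinearly to complex fields. For $|\arg s|\le\pi/4$ we have $N(S(s)\psi)\le C|s|^{-3/4}\|\psi\|_2$. Integrate the derivative of $t\mapsto(\eta S(t)\psi,S(s-t)\psi')$ along $[0,s]$. It follows that
\[
R(s)=P\eta S(s)-S(s)\eta P\quad\text{satisfies}\quad\|R(s)\|_{2\to2}\le C|s|^{1/4}.
\]
Cauchy's estimate gives $\|R'(s)\|_{2\to2}\le Cs^{-3/4}$ for $s>0$.

For $\phi\in H^1(\Omega)$ of zero mean, \eqref{r2} gives $|(\eta A_D\vp,\nabla\phi)|=|(A_D\vp,\phi\nabla\eta)|\le CN(\vp)\|\nabla\phi\|_2$. Thus $Q\eta A_DS(s)$ and its adjoint have norm at most $Cs^{-3/4}$. Since
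\[
[\eta,A_DS(s)]=-R'(s)+Q\eta A_DS(s)-A_DS(s)\eta Q,
\]
we obtain $\|[\eta,A_DS(s)]\|_{2\to2}\le Cs^{-3/4}$.

Next let $\|\psi\|_2=1$ and $0<s\le1$. Put $\vp=S(s)\psi$ and $\tilde\vp=S(s)(\eta\psi)$, with pressures $\pi$ and $\tilde\pi$. The field $\xi=\eta\vp-\tilde\vp\in H^1_0(\Omega)$ satisfies $\|\xi\|_2+\|\dv\xi\|_2\le C$. Therefore
\begin{align*}
\|\nabla\xi\|_2^2&=([\eta,A_DS(s)]\psi,\xi)+(\pi,\dv(\eta\xi))-(\tilde\pi,\dv\xi)+(\vp\otimes\nabla\eta,\nabla\xi)-(\nabla\vp,\xi\otimes\nabla\eta)\\
&\le Cs^{-3/4}+C\|\nabla\xi\|_2 .
\end{align*}
Hence $[\eta,\nabla S(s)]\psi=\nabla\xi-\vp\otimes\nabla\eta$ has $L^2$ norm at most $Cs^{-3/8}$.

\emph{Step 4: interpolation.} Step 3 proves \eqref{com} for $m=q=2$ and $s\le1$, with $\frac18$ in place of $\delta$. For $s\ge1$ that bound follows from \eqref{LpLq}. Also by \eqref{LpLq}, estimate \eqref{com} holds with $0$ in place of $\delta$ whenever $q_1'\le m\le q\le q_1$. Define $\lambda\in(0,1)$ by $\frac1{q_0}=\frac{1-\lambda}{q_1}+\frac\lambda2$. The Riesz--Thorin theorem gives \eqref{com} with $\delta=\lambda/8$.\qed

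\subsection{Proof of Proposition \ref{bulk}}
Put $H=Eh$. Since $u-H\in V_0$, we have $(I-P)u=(I-P)H$, and $(\nabla u,\nabla\vp)=(u-H,A_D\vp)$ for $\vp\in D(A_D)$. Differentiating $s\mapsto(u(t-s),S(s)\psi)$ therefore gives, for $\psi\in L^2(\Omega)$,
\begin{equation}\label{duh}
\begin{split}
(u(t),\psi)={}&((I-P)H(t),\psi)+(u(0),S(t)\psi)\\
&+\int_0^t\big[(H,A_DS(s)\psi)+(G,\nabla S(s)\psi)+(f,S(s)\psi)\big]\,ds .
\end{split}
\end{equation}
Here $H,G,f$ are evaluated at $t-s$, and the integral converges by \eqref{r1}.

To prove \eqref{b1}, let $\|\psi\|_{3/2,1}=1$. The first term is bounded by \eqref{E0}. For the second, $S(t)$ is uniformly bounded on $L^{3/2,1}$ by real interpolation. The integrals containing $H$ and $G_1$ are bounded by \eqref{r1} and \eqref{yam} with $m=\frac32$. For $G_2$, use $\|\nabla S(s)\psi\|_{5/2}\le Cs^{-9/10}$. Finally, $D(A_D^{1/4})\subset L^3$ gives
\[
\int_0^1\|S(s)\psi\|_3^2\,ds\le C\|A_D^{-1/4}P\psi\|_2^2\le C\|\psi\|_{3/2}^2,
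\]
while $\|S(s)\psi\|_3\le Ce^{-cs}$ for $s\ge1$. Summing over unit intervals bounds the term containing $f$.

To prove \eqref{b2}, let $M$ be the supremum on its right-hand side. Replace $\psi$ by $\eta\psi$ in \eqref{duh}, with $\|\psi\|_{\kappa',1}=1$. The field $\eta(I-P)H=(I-P)(\eta H)-[\eta,P]H$ has $L^\mu$ norm at most $CM$. Next,
\[
\eta A_DS(s)H=A_DS(s)(\eta H)+[\eta,A_DS(s)]H .
\]
By \eqref{com} with $m=3$, the last term has $L^\kappa$ norm at most $CMs^{-1+\delta-3\theta/8}e^{-cs}$, which is integrable. By \eqref{r1} and duality, $\|A_DS(s)H\|_2\le CMs^{-3/4}e^{-cs}$. Using \eqref{com} with $m=q=2$, and then \eqref{LpLq}, we find
\[
\|A_DS(s)(\eta H)\|_2\le CMs^{-1+\delta}e^{-cs},\qquad\|A_DS(s)(\eta H)\|_\mu\le CMs^{-1}e^{-cs}.
\]
Since $2<\kappa<\mu$, H\"older's inequality gives an integrable bound in $L^\kappa$. Lastly,
\begin{align*}
|(G,\nabla S(s)(\eta\psi))|&\le C\|\eta G\|_{\rho,\infty}\|\nabla S(s)\psi\|_{\rho',1}+\|G\|_{\kappa'}\|[\eta,\nabla S(s)]\psi\|_\kappa\\
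&\le CM\big(\|\nabla S(s)\psi\|_{\rho',1}+s^{-1+\delta-3\theta/4}e^{-cs}\big),
\end{align*}
where we used $\kappa'<\frac32$ and \eqref{com} with $m=\kappa'$. Since $\rho'=(\kappa')^*$, \eqref{yam} bounds the integral in $s$ by $CM$.\qed

\subsection{Proof of Lemma \ref{ref}}
The bounds in $L^3(\Omega)$ and $L^4(\GO)$ follow from \eqref{E0} and $|\Phi|\le C\gamma$. In the cylinder, $u=W-\Phi\omega e_z$ solves the homogeneous Stokes system and vanishes on the wall and the outlet. Let $D_a=\Theta\times(a,0)$ and $y(a)=\int_{D_a}|\nabla u|^2$.

For $-\ell\le a<a'\le-\ell/2$, let $\zeta(z)$ rise linearly from $0$ at $a$ to $1$ at $a'$ and equal $1$ afterwards. Test with $\zeta u-\mathcal B(u\cdot\nabla\zeta)$ on $D_a$; the norm of $\mathcal B$ is uniform in $a$. This gives
\[
y(a')\le\frac{C\gamma}{a'-a}\,y(a)^{1/2}\le\frac12y(a)+\frac{C\gamma^2}{(a'-a)^2}.
\]
The usual iteration \cite[Lemma V.3.1]{Gia} yields $y(-\ell/2)\le C\gamma^2$. Hence $\|W\|_{H^1(D_{-\ell/2})}\le C\gamma$, and \eqref{W1} follows.

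For $\vp\in\VV$, put $\vp^O=\eta\vp-\mathcal B(\vp\cdot\nabla\eta)$, with $\mathcal B$ taken on $D_{-\ell/2}$. Then $\vp-\vp^O\in V_0$, so
\[
|(\nabla W,\nabla\vp)|=|(\nabla W,\nabla\vp^O)|\le C\gamma\|\nabla\vp\|_2 .
\]

Now let $\vp\in X_1$, and let $k$ be the interior component of $\A\vp$. The projection $\vp_0$ of $\vp$ onto $V_0$ for the Dirichlet inner product satisfies $A_D\vp_0=Pk$ and $N(\vp_0)\le\mathcal N(\vp)$. By \eqref{helm}, $\mathbb PW=(W-\nabla\phi,\beta)$, where $\beta=(\Phi\omega+\phi)n$ and $\|\beta\|_{H^{1/2}(\GO)}\le C\gamma$. In the splitting \eqref{split} of $\mathbb PW$ we have $a=Pa=P(W-E\beta)$. Therefore
\[
(W,\A\vp)_\LL=(\mathcal E\beta,\A\vp)_\LL+(W-E\beta,A_D\vp_0).
\]
By \eqref{r1}, the last term is at most $C\gamma\mathcal N(\vp)$ in absolute value.

The map $\beta\mapsto\beta-(\int_\GO\beta\cdot n)\omega n$ projects both $L^2(\GO)$ and $H^{1/2}_{00}(\GO)$ onto their zero-flux subspaces, and $[L^2,H^{1/2}_{00}]_{1/2}=H^{1/4}(\GO)$. Interpolating $\mathcal E$ thus gives $\|\mathcal E\beta\|_{X_{1/4}}\le C\gamma$. Since $\|\A^{3/4}\vp\|_\LL\le\mathcal N(\vp)$, estimate \eqref{W2} follows.\qed

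\subsection{Proof of Theorem \ref{large}}\label{plarge}
The equation for $w=v-W$ is
\[
\partial_tw+\A w+B(v)=F_0,\qquad F_0=F-\partial_tW-(0,\tau_W)\in L^2(0,T;\LL).
\]
An integration by parts gives, for $\vp\in\VV$,
\begin{equation}\label{Bdiv}
\langle B(v),\vp\rangle=-(v\otimes v,\nabla\vp)+\int_\GO K(v)\cdot\vp,\qquad|K(v)|\le2|v|(|v|+|W|).
\end{equation}

\emph{Step 1: local existence.} Since $H^{5/4}\subset W^{1,12/5}\cap L^{12}$, and traces lie in $L^4(\GO)$,
\[
\|B(u)-B(v)\|_\LL\le C\big(\|u\|_{H^{5/4}}+\|v\|_{H^{5/4}}+\|W\|_{H^{5/4}}\big)\|u-v\|_{H^{5/4}},\qquad B(0)=0 .
\]
Let $v_0$ be regular. Put $w_L=e^{-t\A}(v_0-W(0))+\mathcal SF_0$, $Z=L^4(0,T_0;X_{3/4})$ and
\[
R=\|w_L\|_Z+\|W\|_{L^4(0,T_0;H^{5/4})}.
\]
By \eqref{mr1}, the map $w\mapsto w_L-\mathcal SB(W+w)$ is a contraction of the ball of radius $2R$ in $Z$, provided that $R$ is below a constant depending on $\Omega$. Now $R\to0$ as $T_0\to0$, so there is a fixed point for small $T_0$. It satisfies \eqref{strong} by \eqref{mr1} and Proposition \ref{ell}. Apply Proposition \ref{ell}(ii) to $w(t)$, with datum $F_0-\partial_tw-B(v)$, and add $\pi_W$ to the resulting pressure. This gives $p\in L^2(0,T_0;H^{1/2})$.

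\emph{Step 2: energy equality.} Strong solutions satisfy \eqref{ei} with equality. We have $|((v\cdot\nabla)W,w)|\le\|v\|_6\|\nabla W\|_3\|w\|_2$. So Gronwall's lemma bounds $w$ in $L^\infty(\HH)\cap L^2(\VV)$ in terms of $T$, $\|v_0\|_\LL$ and the norms in \eqref{data}.

Let $v$ be a solution in this energy class that satisfies \eqref{serrin}. Then
\[
\|v\otimes v\|_2\le C\|v_1\|_q\|v\|_2^{1-d/q}\|v\|_{H^1}^{d/q}+C\|v_2\|_{3,\infty}\|v\|_{H^1},
\]
and $\|K(v)\|_{L^{4/3}(\GO)}\le C(\|v\|_\LL+\|W\|_\LL)\|v\|_{H^1}$. Both bounds are square integrable in time. By \eqref{Bdiv}, $\partial_tw\in L^2(X_{-1/2})$. Hence $w$ is continuous in $\HH$ on the closed time interval and satisfies the energy equality. The smallness of $v_2$ was not used here.

\emph{Step 3: stability.} Let $u-W,\,v-W\in\VV$ and $e=u-v$. Integrating by parts,
\begin{align*}
\langle B(u)-B(v),e\rangle={}&\frac12\int_\GO[u\cdot n]^+|e|^2-((e\cdot\nabla)e,v)+\int_\GO(e\cdot n)(v\cdot e)\\
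&+\frac12\int_\GO\big([u\cdot n]^--[v\cdot n]^-\big)(v-W)\cdot e .
\end{align*}
Therefore
\begin{equation}\label{mono}
\langle B(u)-B(v),e\rangle\ge-\int_\Omega|v||e||\nabla e|-2\int_\GO(|v|+|W|)|e|^2 .
\end{equation}

Now let $u$ be a Leray--Hopf solution and $v$ a weak solution in the Serrin class, with the same $f,g,\sigma$. We follow Serrin's argument \cite{Ser}. The product rule for $(u-W,v-W)_\LL$ is obtained by mollification in time. Every term is a pairing of $L^2(X_{-1/2})$ with $L^2(\VV)$, except for $((u\cdot\nabla)u,v-W)$. In this term, $(u\cdot\nabla)u$ belongs to $L^{r'}(L^{q'})\cap L^1(L^{3/2,1})$, where its mollifications converge strongly. The other factor $v_1+(v_2-W)$ belongs to $L^r(L^q)+L^\infty(L^{3,\infty})$, so the term passes to the limit.

Combining the product rule with \eqref{ei} for $u$ and the energy equality for $v$, we get
\begin{equation}\label{relen}
\frac12\|e(t)\|_\LL^2+\int_0^t\big[\|\nabla e\|_2^2+\langle B(u)-B(v),e\rangle\big]\le\frac12\|e(0)\|_\LL^2 .
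\end{equation}
The two integrals in \eqref{mono} are bounded by
\[
C\|v_1\|_q\|e\|_2^{1-d/q}\|\nabla e\|_2^{1+d/q}+C\eps_1\|\nabla e\|_2^2+C(\|v\|_{H^1}+\|W\|_{H^1})\|e\|_{L^2(\GO)}\|\nabla e\|_2 .
\]
For small $\eps_1=\eps_1(\Omega)$, Young's inequality and Gronwall's lemma give
\begin{equation}\label{stab}
\|e(t)\|_\LL^2+\int_0^t\|\nabla e\|_2^2\le\|e(0)\|_\LL^2\exp\Big(C\int_0^t\big(\|v_1\|_q^r+\|v\|_{H^1}^2+\|W\|_{H^1}^2\big)\Big).
\end{equation}
This proves the uniqueness in (ii).

\emph{Step 4: continuation.} Suppose that $v$ is strong on $[0,t]$ for every $t<T_*\le T$ and lies in the Serrin class on $(0,T_*)$. We show that it is strong on $[0,T_*]$.

By Step 2, $v|_\GO$ has relatively compact range in $L^2(\GO)$. Truncating at a large height, we can therefore write $[v\cdot n]^-=b_1+b_2$, with $b_1$ bounded and $\sup_t\|b_2\|_{L^2(\GO)}\le\eps_1$. The boundary term $b_1w$ is bounded in $\LL$. Since $\frac12-\frac1r=\frac d{2q}$ and $H^{d/q}\subset L^{2q/(q-2)}$, the other parts of $B(v)$ satisfy
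\[
\|(v_1\cdot\nabla)v\|_{X_{1/r-1/2}}\le C\|v_1\|_q\|\nabla v\|_2,\qquad
\|(v_2\cdot\nabla)v\|_{X_{-1/2}}+\|b_2w\|_{X_{-1/2}}\le C\eps_1(\|\nabla v\|_2+\|\nabla w\|_2).
\]
Use Duhamel's formula from a time $t_0<T_*$, together with \eqref{mr1}, \eqref{mr2} for $m=8$, and \eqref{mr3}. For $t_0<t<T_*$ we obtain
\[
\|w\|_{L^8(t_0,t;\VV)}\le M+\big(C\eps_1+C_r\|v_1\|_{L^r(t_0,T_*;L^q)}\big)\|w\|_{L^8(t_0,t;\VV)},
\]
with $M$ independent of $t$ and $C=C(\Omega)$. Fix $\eps_1$ small and then take $t_0$ close to $T_*$. Absorbing the last term gives $w\in L^8(t_0,T_*;\VV)$.

Since $H^{1/2}\subset L^3$, we have $\|B(v)\|_{X_{-1/4}}\le C(\|v\|_{H^1}^2+\|W\|_{H^1}^2)\in L^4(t_0,T_*)$. By \eqref{mr1} and \eqref{mr2}, $w\in L^4(t_0,T_*;X_{3/4})$. Hence $B(v)\in L^2(t_0,T_*;\LL)$, and $v$ is strong up to $T_*$ as in Step 1.

\emph{Step 5: proof of (i) and (ii).} For $d=2$ the energy class is contained in $L^4(Q_T)$, which is a Serrin class. Steps 1, 2 and 4 then give (i). For $d=3$, strong solutions belong to the Serrin class $L^4(L^6)$.

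Let $v$ be a weak solution in the Serrin class. Then $w(t_0)\in\VV$ for almost every $t_0$, and for $t_0=0$ if $v_0$ is regular. The strong solution starting from $v(t_0)$ coincides with $v$ by Step 3. By Steps 4 and 1 it extends up to $T$. This proves (ii).

\emph{Step 6: proof of (iii).} Let $d=3$ and let $v_0$ be compatible. Write $v_0-W(0)=\mathcal E\beta+(a,0)$ as in \eqref{split}. Choose zero-flux fields $\beta_k\in H^{1/2}_{00}(\GO)$ that converge to $\beta$ in $L^2(\GO)$, with $\|\beta_k\|_{L^2}\le2\|\beta\|_{L^2}$. The data
\begin{equation}\label{approx}
v_0^k=W(0)+\mathcal E\beta_k+S(1/k)a
\end{equation}
are regular and converge to $v_0$ in $\LL$. Let $v^k$ be the corresponding maximal strong solutions.

If $v_{0,\Omega}\in L^3$, the convergence also holds in $L^3(\Omega)$. Given $\eps>0$, fix $j$ such that $v_0^k-v_0^j$ has norm at most $\eps$ in $L^3(\Omega)\times L^2(\GO)$ for all $k\ge j$. Take $T_0$ small, depending only on $v^j$ and $W$. Consider $e=v^k-v^j$ on the part of $[0,T_0]$ where $v^k$ exists. By \eqref{stab}, $\|e\|_\LL\le C\eps$.

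Apply \eqref{b1} to $e$, with $G_1=e\otimes e$ and $G_2=e\otimes v^j+v^j\otimes e$. The continuous function $y(t)=\sup_{[0,t]}\|e\|_{3,\infty}$ satisfies $y(0)\le C\eps$ and
\[
y\le C(\eps+y^2)+CT_0^{1/10}\sup_{[0,T_0]}\|v^j\|_6\;y .
\]
For small $\eps$, and then small $T_0$, it follows that $y\le C\eps\le\eps_1$. Thus $v^k=v^j+e$ is in the Serrin class, uniformly in $k$, and by Step 4 it exists on $[0,T_0]$. By Step 2 and \eqref{stab}, $(v^k)$ is a Cauchy sequence in $C([0,T_0];\LL)\cap L^2(0,T_0;H^1)$. Its limit is a weak solution in the Serrin class.

The last assertion follows as in \cite{KoS}. Let $v\in L^\infty(0,T;L^3)$ be a weak solution. It satisfies the energy equality by Step 2, and $v(t)\in L^3$ for every $t$. Let $u$ be a Leray--Hopf solution with the same data, and let $[0,t_1]$ be the largest interval on which $u=v$. If $t_1<T$, both are Leray--Hopf solutions starting from $v(t_1)$. Both then coincide for a while with the local solution just constructed, which is a contradiction.\qed

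\subsection{Proof of Theorem \ref{small}}
Put $\gamma=\sup_t\|g(t)\|_{L^2(\Gamma_I)}$, so that $\gamma\le\Rey\le\eps_0\le1$.

\emph{Step 1: the flow driven by the inflow.} Extend $g$ by $g(t)=(1+t)g(0)$ on $[-1,0]$, which does not change $\gamma$. Let $U=W+w$ be the maximal strong solution with this inflow, with $f=0$, $\sigma=0$ and $U(-1)=0$. On its interval of existence, the functions
\[
a(t)=\sup_{[-1,t]}\|w\|_{X_\theta},\qquad y(t)=\sup_{[-1,t]}\big(\|U\|_{3,\infty}+\|\eta U\|_{\kappa,\infty}\big)
\]
are continuous and vanish at $t=-1$.

The map $w\mapsto(E(w|_\GO),w|_\GO)$ is bounded from $\HH$ to $L^3(\Omega)\times L^2(\GO)$ and from $\VV$ to $L^6(\Omega)\times L^4(\GO)$. By interpolation,
\begin{equation}\label{gain}
\|E(w|_\GO)\|_\mu+\|w\|_{L^{2/(1-\theta)}(\GO)}\le Ca .
\end{equation}
We have $E(U|_\dO)=W+E(w|_\GO)$. Apply Proposition \ref{bulk} with $G=G_1=U\otimes U$, and use \eqref{W1} and \eqref{gain}. This gives
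\begin{equation}\label{yy}
y\le C(\gamma+a+y^2).
\end{equation}

To estimate $a$, take $\psi\in X_2$ with $\|\psi\|_\LL=1$ and put $\vp(s)=\A^\theta e^{-s\A}\psi$. Differentiate $s\mapsto(U(t-s),\vp(s))_\LL$ and use $\vp(0)=\int_0^\infty\A\vp(s)\,ds$. We obtain
\begin{equation}\label{dual}
\begin{split}
(\A^\theta w(t),\psi)_\LL={}&\int_0^{t+1}\big[(W,\A\vp(s))_\LL-(\nabla W,\nabla\vp(s))-\langle B(U),\vp(s)\rangle\big]\,ds\\
&-\int_0^\infty(W(t),\A\vp(s))_\LL\,ds,
\end{split}
\end{equation}
where $W$ and $U$ in the first integral are evaluated at $t-s$. No time derivative of $W$ appears.

Define $m\in(2,3)$ by $\frac1m=\frac13+\frac{2\theta}5$. The spectral theorem and the embedding $X_1\subset W^{1,3}$ give
\[
\mathcal N(\vp(s))\le Cs^{-\frac34-\theta}e^{-cs},\qquad
\|\nabla\vp(s)\|_m\le\|\nabla\vp(s)\|_2^{\frac{12\theta}5}\|\nabla\vp(s)\|_3^{1-\frac{12\theta}5}\le Cs^{-1+\frac\theta5}e^{-cs}.
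\]
Both bounds are integrable on $(0,\infty)$. By \eqref{W2}, the terms of \eqref{dual} that are linear in $W$ contribute at most $C\gamma$.

For the nonlinear term we use \eqref{Bdiv}, splitting $U\otimes U$ by means of $1=(1-\eta^2)+\eta^2$. We have $\frac1{2m'}=\frac13-\frac\theta5>\frac1\kappa$, so $\|\eta U\|_{2m'}\le Cy$. Traces of $W^{1,m}$ functions lie in $L^{5/(3\theta)}(\GO)\subset L^{1/\theta}(\GO)$. Hence, by \eqref{r3}, \eqref{W1} and \eqref{gain},
\begin{align*}
|\langle B(U),\vp\rangle|&\le C\|U\|_{3,\infty}^2\|(1-\eta^2)\nabla\vp\|_{3,1}+\|\eta U\|_{2m'}^2\|\nabla\vp\|_m+\|K(U)\|_{L^{1/(1-\theta)}(\GO)}\|\vp\|_{L^{1/\theta}(\GO)}\\
&\le C\big(y^2+(a+\gamma)^2\big)\big(\mathcal N(\vp)+\|\nabla\vp\|_m\big).
\end{align*}
Therefore $a\le C(\gamma+a^2+y^2)$. Inserting this into \eqref{yy} gives $a+y\le C(\gamma+(a+y)^2)$. For small $\eps_0$, continuity yields $a+y\le2C\gamma$.

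In particular $U$ is in the Serrin class, with $v_1=0$. By Steps 4 and 1 of Section \ref{plarge}, $U$ is strong on $[-1,T]$, and
\begin{equation}\label{Ub}
\sup_t\big(\|U\|_{3,\infty}+\|U\|_{L^2(\GO)}\big)\le C\gamma .
\end{equation}

\emph{Step 2: regular initial data.} For $u,v,e$ as in \eqref{mono}, that inequality implies
\begin{equation}\label{mono2}
\langle B(u)-B(v),e\rangle\ge-C\big(\|v\|_{3,\infty}+\|v\|_{L^2(\GO)}+\gamma\big)\|\nabla e\|_2^2 .
\end{equation}
Let $v_0$ be regular, let $v$ be the maximal strong solution, and put $e=v-U$. Then $\partial_te+\A e+B(v)-B(U)=F$. Test with $e$ and use \eqref{mono2} for the pair $(v,U)$, together with \eqref{Ub}. Since $e$ has zero flux through $\GO$, we obtain for small $\eps_0$
\[
\frac d{dt}\|e\|_\LL^2+c\|e\|_\LL^2\le C\big(\|f\|_{3/2}^2+\|\sigma-\bar\sigma\|_{H^{-1/2}(\GO)}^2\big).
\]
We have $\|e(0)\|_\LL\le C\Rey$. Integrating and summing over unit intervals gives $\|e(t)\|_\LL\le C\Rey$. Hence $\|v(t)\|_{L^2(\dO)}\le C\Rey$ as long as $v$ exists.

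Now put $y(t)=\sup_{[0,t]}\|v\|_{3,\infty}$. By \eqref{b1}, $y\le C(\Rey+y^2)$, and $y(0)\le\Rey$. By continuity, $y\le2C\Rey\le\eps_1$ if $\eps_0$ is small. So $v$ is strong on $[0,T]$ and satisfies \eqref{bound}.

\emph{Step 3: compatible initial data.} The data \eqref{approx} have Reynolds number at most $C\Rey$. This follows from \eqref{E0}, \eqref{W1} and the uniform boundedness of $S(s)$ on $L^{3,\infty}$. After decreasing $\eps_0$, Step 2 applies to every $v^k$. By \eqref{stab}, $(v^k)$ converges in $C([0,T];\LL)\cap L^2(0,T;H^1)$ to a weak solution satisfying \eqref{bound}. This solution is in the Serrin class, so Theorem \ref{large}(ii) gives its uniqueness and regularity.

\emph{Step 4: exponential stability.} Let $u$ be as in the statement and put $\chi(t)=\|u(t)-v(t)\|_\LL^2$. By \eqref{relen}, \eqref{mono2} and \eqref{bound},
\[
\chi(t)+2c\int_s^t\chi\le\chi(s)
\]
for $s=0$ and for almost every $s$, and for all $t\ge s$. In particular $\chi\ge\chi(t)$ almost everywhere on $(s,t)$, so $(1+2c(t-s))\chi(t)\le\chi(s)$. Iterating along finer and finer partitions by such times gives $\chi(t)\le e^{-2ct}\chi(0)$.\qed

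\subsection{Proof of Proposition \ref{sharp}}
Take $(u,p,f)$ from (B), a point $x_0\in\Omega$ and $t_1\in[0,1)$. Put
\[
(u_\lambda,p_\lambda,f_\lambda)(x,t)=(\lambda u,\lambda^2p,\lambda^3f)\big(\lambda(x-x_0),t_1+\lambda^2t\big).
\]
For large $\lambda$, these fields are supported in a compact subset of $\Omega$, and $T_\lambda=(1-t_1)\lambda^{-2}<T$. They solve \eqref{ns} for $t<T_\lambda$, with $g=0$ and $\sigma=0$.

A strong solution on $[0,T]$ would coincide with $u_\lambda$ before $T_\lambda$, by Theorem \ref{large}(ii). Then $u\in L^\infty(t_1,1;L^6(\R^3))$. Duhamel's formula in $\R^3$ improves this first to $L^\infty(L^{12})$ and then to $L^\infty(L^\infty)$, contradicting (B).

For (b), take $t_1=0$ and note that $\|f_\lambda\|_{L^r(L^q)}=O(\lambda^{3-3/q-2/r})$. For (a), take $t_1$ close to $1$ and cut $f$ off smoothly just after $t=1$, so that $\|f\|_{L^2(t_1,\infty;L^{3/2})}<\eps/2$. This norm is scale invariant, while $\|u_\lambda(0)\|_q=O(\lambda^{1-3/q})$. In both cases it suffices to take $\lambda$ large.\qed

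\subsection{Proof of Proposition \ref{press}}
Place the origin in $\Theta$ and take a nonzero even $\chi_0\in C_c^\infty(\Theta)$. The function
\[
\beta(x')=\chi_0(x')\sum_{j\ge1}2^{-3j/5}\sin(2^jx_1)
\]
has zero mean. It belongs to $H^{1/2}(\R^2)$ but not to the Besov space $B^{2/3}_{3/2,2}(\R^2)$. Let $v_0=\eps\,\mathcal E(\beta n)\in\VV$. For small $\eps>0$ the solution is strong on $[0,T]$, by Theorem \ref{small}.

Suppose that $p\in L^2(W^{1,3/2})$. Then $\Delta v\in L^2(L^{3/2})$. Take $\chi\in C_c^\infty(\Theta)$ equal to $1$ on the support of $\chi_0$. Extend $u=\chi\eta v$ by zero to the half-space $\{z<0\}$, and let $b=(b',b_3)$ be its trace. Then $(1-\Delta)u\in L^2(L^{3/2})$, and $u$ and $\dv u$ belong to $L^2(W^{1,3/2})$.

Let $\Lambda=(1-\Delta_{x'})^{1/2}$. Regularity for the Dirichlet problem for $1-\Delta$ gives $u-e^{z\Lambda}b\in L^2(W^{2,3/2})$. Hence
\[
\dv(e^{z\Lambda}b)=e^{z\Lambda}\xi\in L^2(W^{1,3/2}),\qquad\text{where }\xi=\dv_{x'}b'+\Lambda b_3 .
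\]
Taking traces, $\xi\in L^2(W^{1/3,3/2}(\R^2))$. On the other hand, $\partial_tb\in L^2(L^2)$ has compact support, so $\partial_t\xi\in L^2(W^{-1,3/2}(\R^2))$. The trace theorem in time then gives
\[
\eps\Lambda\beta=\xi(0)\in(W^{-1,3/2},W^{1/3,3/2})_{1/2,2}=B^{-1/3}_{3/2,2}.
\]
This means that $\beta\in B^{2/3}_{3/2,2}$, a contradiction.\qed

\end{document}
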